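\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\RS}{\Theta_{\mathrm{RS}}}
\newcommand{\RSB}{\Theta_{\mathrm{RSB}}}
\newcommand{\OU}{\mathsf O}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Efficient estimation for spin glasses]{The de Almeida--Thouless line is the threshold for efficient estimation in the Sherrington--Kirkpatrick model}
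\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gibbs measures of the Sherrington--Kirkpatrick spin glass form an exponential family indexed by the inverse temperature $\beta$ and the external field $h$. Chen, Sen and Wu showed that pseudolikelihood recovers both parameters from one sample at rate $\sqrt N$. We determine when the Cram\'er--Rao bound can be reached. The answer changes exactly at the de Almeida--Thouless line. In the whole open replica symmetric phase with $h\neq0$, the model is locally asymptotically normal, and an estimator computable in $O(N^2\log N)$ operations is efficient and asymptotically equivalent to maximum likelihood. On any open set of parameters beyond the line, no estimator attains the bound, whatever its running time. The reason is that the magnetic susceptibility fails to converge to its thermodynamic value there. The pseudolikelihood estimator is inefficient on every open set, in both phases.
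\end{abstract}

\maketitle

\section{Introduction and Main Results}

The Sherrington--Kirkpatrick (SK) model assigns to $\sigma\in\{-1,1\}^N$ the probability
\[
G_\theta(\sigma)=\frac{\exp(\beta H(\sigma)+hM(\sigma))}{Z_N(\theta)},\qquad H(\sigma)=\frac12\sigma^{T}J\sigma,\qquad M(\sigma)=\sum_{i=1}^N\sigma_i,
\]
where $\theta=(\beta,h)$. The matrix $J$ is symmetric with zero diagonal, $J_{ij}=g_{ij}/\sqrt N$, and $g=(g_{ij})_{i<j}$ is a standard Gaussian vector. A statistician sees $J$ and one sample $\tau\sim G_\theta$ and wants to estimate $\theta$.

Since $Z_N$ is hard to evaluate, work on this problem has centered on Besag's maximum pseudolikelihood estimator (MPLE) \cite{Bes} rather than on the maximum likelihood estimator (MLE). Chatterjee \cite{Cha} proved that the MPLE of $\beta$ is $\sqrt N$-consistent at every temperature when $h=0$. Ghosal and Mukherjee \cite{GM} treated joint estimation for nonnegative couplings, and Chen, Sen and Wu \cite{CSW} proved joint $\sqrt N$-consistency for spin glasses. These theorems give a rate, and that rate does not see the phase transition. They leave open whether any estimator reaches the information bound, whether a fast one does, and whether pseudolikelihood loses anything.

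For ferromagnets such questions have been answered in several settings. Comets and Gidas \cite{CG} analyzed the MLE in the Curie--Weiss model. Limits of experiments were obtained for dense regular graphs in \cite{XM} and for inhomogeneous random graphs in \cite{MBCB}. Deb \cite{Deb} proved central limit theorems for the MPLE when $\max_i\sum_j|J_{ij}|$ is bounded, and showed that the one-parameter MPLEs are efficient on dense, approximately regular graphs. None of this covers the SK model, where these row sums have order $\sqrt N$. For the SK model at high temperature there are central limit theorems for the energy \cite{CC}, and sampling algorithms \cite{EKZ,DHMR} that make Monte Carlo likelihood methods available in their range of temperatures.

This paper answers the three questions for the SK model with a field. Efficient estimation is possible, in nearly quadratic time, up to the de Almeida--Thouless (AT) line \cite{AT}. It is impossible beyond the line, and the MPLE is efficient on neither side. The hardest part is the impossibility result. It concerns fluctuations of order $\sqrt N$ in the glassy phase, a scale that the Parisi formula does not resolve. It rests on a rigorous form of the prediction of Young, Bray and Moore \cite{YBM} that the susceptibility in that phase has no deterministic limit; see also \cite{LMW}.

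\subsection{Notation}
We take $\theta\in\Theta=(0,\infty)^2$; negative fields follow by symmetry. A \emph{rectangle} is a compact axis-parallel rectangle with nonempty interior. The symbols $\la\cdot\ra$, $\Var$ and $\Cov$ refer to $G_\theta$, and $\sigma^0,\sigma^1,\dots$ are independent samples from it. The symbols $\bP$, $\E$, $\|\cdot\|_p$, $O_p$ and $o_p$ refer to all the randomness present. We set
\[
T=(H,M),\qquad \mu=M/N,\qquad R_{12}=\sigma^1\cdot\sigma^2/N,\qquad m=\la\sigma\ra ,
\]
and $z$ denotes a standard Gaussian variable. Constants $c,C>0$ do not depend on $N$ and are locally uniform in $\theta$. We always take $N$ large.

We write $\E_i$ for expectation in the $i$th row of $J$. The Gibbs average with site $1$ deleted is $\la\cdot\ra_c$; it is that of an SK model of size $N-1$ with parameter $(\beta\sqrt{1-1/N},h)$. The cavity field is $\ell(\sigma)=\sum_{j\ge2}J_{1j}\sigma_j$.

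\subsection{Basic Setting of Efficient Estimation}
Let $F_N=N^{-1}\log Z_N$ and $F=\lim_N\E F_N$. The normalized score and the Fisher information per spin of the observation $(J,\tau)$ are
\[
X=(X_1,X_2)=\frac{T(\tau)-\la T\ra}{\sqrt N},\qquad I_N(\theta)=\E\,XX^T=\E\,\nabla^2F_N(\theta).
\]
The limiting information is $I=\nabla^2F$. An estimator $\hat\theta$ is a possibly randomized function of $(J,\tau)$. We put $\Delta=\sqrt N(\hat\theta-\theta)$.

Information bounds can fail at individual points because of superefficiency, so we average over a rectangle $K\subset\Theta$, which may be arbitrarily small. Under $\bP_K$, the parameter $\theta$ is uniform on $K$ and independent of $J$, and $\tau\sim G_\theta$. The risk truncated at level $s$ is
\[
\mathcal R_N(\hat\theta;K,s)=\E_K\min\bigl\{s,\ \Delta^TI(\theta)\Delta\bigr\}.
\]
The following is the Cram\'er--Rao bound in the integrated form of van Trees (see \cite{GL}), together with its equality case.

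\begin{thm}[Information bound]\label{thm:CR}
Let $K\subset\Theta$ be a rectangle.
\begin{enumerate}
\item[$(i)$] $F$ has a locally Lipschitz gradient, $c\,\mathrm{Id}\preceq I\preceq C\,\mathrm{Id}$ almost everywhere on $K$, and $\int_KwI_N\to\int_KwI$ for every continuous $w$.
\item[$(ii)$] Every sequence of estimators satisfies $\sup_s\limsup_N\mathcal R_N(\hat\theta;K,s)\ge2$. If equality holds, then
\begin{equation}\label{eq:linear}
X-I(\theta)\Delta\to0\quad\text{in $\bP_K$-probability}.
\end{equation}
The same is true along any subsequence of $N$.
\end{enumerate}
\end{thm}

We call $\hat\theta$ \emph{efficient on $K$} if equality holds in $(ii)$. This is the case, in particular, if $\Delta$ converges in law to $\mathcal N(0,I(\theta)^{-1})$ for almost every $\theta\in K$.

\subsection{Main Results}
Let $q=q(\theta)$ be the unique solution of $q=\E\,\mathsf t^2$, where $\mathsf t=\tanh(\beta\sqrt q\,z+h)$. Define
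\[
\alpha=\beta^2\,\E(1-\mathsf t^2)^2,\qquad \RS=\{\theta\in\Theta:\alpha<1\},\qquad\RSB=\{\theta\in\Theta:\alpha>1\}.
\]
The AT line $\{\alpha=1\}$ is the graph of a smooth function of $\beta>1$, and $\RSB$ is the region below it \cite{Lop}. The replica symmetric formula
\[
F=\E\log2\cosh(\beta\sqrt q\,z+h)+\frac{\beta^2}4(1-q)^2
\]
holds when $\alpha\le1$, by a theorem of Lopatto \cite{Lop}, and fails on $\RSB$, by a theorem of Toninelli \cite{Ton}. Put $a=\E(1-\mathsf t^2)(1-3\mathsf t^2)$ and $b=\E\,\mathsf t(1-\mathsf t^2)$. Since $\beta^2a\le\alpha$, the implicit function theorem shows that $q$ and $F$ are analytic on $\RS$. There $\nabla F=(\frac\beta2(1-q^2),\E\,\mathsf t)$ and
\[
I(\theta)=\begin{pmatrix}(1-q^2)/2&0\\0&1-q\end{pmatrix}-\frac2{1-\beta^2a}\begin{pmatrix}\beta^2q^2a&\beta qb\\ \beta qb&\beta^2b^2\end{pmatrix}.
\]

\begin{thm}\label{thm:RS}
There is a randomized estimator $\hat\theta$, computed with $O(N^2\log N)$ arithmetic operations and a bounded number of evaluations of the explicit functions $q$, $\nabla F$ and $I$, such that the following holds for every $\theta\in\RS$.
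\begin{enumerate}
\item[$(i)$] The law of $X$ given $J$ converges weakly, in probability, to $\mathcal N(0,I(\theta))$. For each $u\in\R^2$,
\[
\log\frac{G_{\theta+u/\sqrt N}(\tau)}{G_\theta(\tau)}=u\cdot X-\frac12u^TI(\theta)u+o_p(1).
\]
\item[$(ii)$] Both $\hat\theta$ and the MLE satisfy $\Delta=I(\theta)^{-1}X+o_p(1)$.
\end{enumerate}
\end{thm}

Thus the ellipse $\{\theta:N(\hat\theta-\theta)^TI(\hat\theta)(\hat\theta-\theta)\le2\log(1/\eps)\}$ has asymptotic coverage $1-\eps$, even conditionally on $J$.

Beyond the AT line the key quantity is the susceptibility $\chi_N=\partial_h^2F_N=N^{-1}\Var(M)$.

\begin{thm}\label{thm:chi}
If $h_1<h_2$ and $\{\beta\}\times[h_1,h_2]\subset\RSB$, then
\[
\liminf_{N\to\infty}\int_{h_1}^{h_2}\E\bigl|\chi_N(\beta,h)-\partial_h^2F(\beta,h)\bigr|\,dh>0 .
\]
\end{thm}

This leads to a lower bound that applies to all estimators, including the MLE and Bayes estimators.

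\begin{thm}\label{thm:RSB}
Let $K\subset\Theta$ be a rectangle that meets $\RSB$. There are $s,\eps>0$ such that, for all large $N$,
\[
\inf_{\hat\theta}\mathcal R_N(\hat\theta;K,s)\ge2+\eps .
\]
\end{thm}

The MPLE uses $J$ only through the local fields $J\tau$. This alone prevents efficiency.

\begin{thm}\label{thm:PL}
No sequence of estimators that are functions of $(\tau,J\tau)$ is efficient on any rectangle $K\subset\Theta$.
\end{thm}

The AT line has measure zero, so these results combine as follows.

\begin{thm}\label{thm:main}
An efficient estimator exists on a rectangle $K\subset\Theta$ if and only if $\alpha\le1$ on $K$. In that case the estimator of Theorem~\ref{thm:RS} is efficient and the MPLE is not.
\end{thm}

\begin{rem}
Efficiency is measured throughout against the limiting information $I$. Our proofs use Gaussian couplings on the complete graph. They do not identify the gap $\eps$ in Theorem~\ref{thm:RSB} or the limit law of the MLE in $\RSB$.
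\end{rem}

\subsection{Proof Sketches}
The likelihood equation is $T(\tau)=\la T\ra_\theta$. One cannot replace its right side by $N\nabla F(\theta)$, since the two differ by a random term of order $\sqrt N$. For Theorem~\ref{thm:RS} we write this term using sums that are conditionally centered in the rows of $J$, much as the pseudolikelihood score is conditionally centered in the spins. This shows that it varies slowly with $\theta$. It can then be recovered from finite differences of $\log Z_N$, which need only be computed to precision $o(\sqrt N)$.

For Theorem~\ref{thm:chi}, suppose that $\chi_N$ converges. Then $M$ is asymptotically Gaussian under the Gibbs measure, and it remains so after any contiguous change of the disorder. Let $B$ be a weighted magnetization and choose $\lambda$ so that $B-\lambda M$ has order $\sqrt N$. A contiguous perturbation of $J$ adds $N^{-1/2}(B-\lambda M)\rho$ to the Hamiltonian, where $\rho$ is the overlap with a fixed sample. If $M$ and $B-\lambda M$ are correlated, this shifts $M$ by an amount that depends on $\rho$. When replica symmetry is broken, $\rho$ is not constant, and such a shift is incompatible with Gaussianity. So the correlation vanishes, which says that $\la B\ra/\la M\ra$ does not depend on $h$. This is false if the weights in $B$ sit on nearly frozen spins.

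Theorem~\ref{thm:RSB} follows because \eqref{eq:linear} forces $\chi_N$ to converge. For Theorem~\ref{thm:PL} we move $J$ in a direction that fixes $J\tau$ and changes $\la M\ra$.

\subsection{Structure of the paper}
Sections~\ref{sec:CR} to~\ref{sec:PL} prove Theorems~\ref{thm:CR} to~\ref{thm:PL}, one in each section.

\section{Proof of Theorem~\ref{thm:CR}}\label{sec:CR}

\subsection{Auxiliary Results}
For a probability measure $\zeta$ on $[0,1]$, let $\Phi_\zeta$ solve
\[
\partial_s\Phi+\frac{\beta^2}2\bigl(\partial_x^2\Phi+\zeta([0,s])(\partial_x\Phi)^2\bigr)=0,\qquad\Phi(1,x)=\log2\cosh x .
\]
The solution has bounded $x$-derivatives and is continuous in $\zeta$, uniformly in $(s,x)$. The Parisi formula \cite{Gue,Tal06} states that
\begin{equation}\label{eq:parisi}
F(\theta)=\min_\zeta\Bigl\{\Phi_\zeta(0,h)-\frac{\beta^2}2\int_0^1s\,\zeta([0,s])\,ds\Bigr\}.
\end{equation}

Suppose that $\zeta$ has finite support, contained in $[s_0,1]$ and containing $1$. Let $(v_\gamma)$ be the associated Ruelle cascade, with overlaps $Q_{\gamma\gamma'}$ in the support of $\zeta$ and $Q_{\gamma\gamma}=1$. For $\kappa\ge-\beta^2s_0$, let $w_0,w_1,\dots,w_N$ be independent centered Gaussian processes, where $w_0$ has covariance $N\beta^2Q^2/2$ and the others have covariance $\beta^2Q+\kappa$. Then \cite[Chapters 2 and 3]{Pan}
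\begin{equation}\label{eq:RPC}
\begin{aligned}
\frac1N\E\log\sum_\gamma v_\gamma\prod_{i=1}^N2\cosh(w_i(\gamma)+h)&=\E\,\Phi_\zeta\bigl(s_0,h+z\sqrt{\beta^2s_0+\kappa}\bigr),\\
\frac1N\E\log\sum_\gamma v_\gamma e^{w_0(\gamma)}&=\frac{\beta^2}2\int_0^1s\,\zeta([0,s])\,ds .
\end{aligned}
\end{equation}

We also use the Hubbard--Stratonovich decomposition into product measures, as in \cite{BB}. On the event $\|J\|\le3$, let $A=\beta(J+4\,\mathrm{Id})$. Given $\sigma\sim G_\theta$, draw $y\sim\mathcal N(A\sigma+h\one,A)$. The law of $\sigma$ given $(J,y)$ is the product measure $\pi_y(\sigma)\propto e^{y\cdot\sigma}$. Call $(J,y)$ \emph{good} if
\[
\|J\|\le3,\qquad\sum_{i,j}J_{ij}^2\ge N/2,\qquad|y|\le C_0\sqrt N .
\]
For $C_0$ large this has probability at least $1-Ce^{-cN}$.

\begin{lem}\label{lem:prod}
If $(J,y)$ is good, $0\le t\le1$ and $u\in\R^2$, then the variance of $u\cdot T$ under $\pi_{y+t\one}$ is at least $c_1N|u|^2$.
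\end{lem}

\begin{proof}
Put $x_i=\tanh(y_i+t)$ and $v_i=1-x_i^2$. The variance equals
\[
\sum_iv_i\bigl(u_1(Jx)_i+u_2\bigr)^2+u_1^2\sum_{i<j}v_iv_jJ_{ij}^2 .
\]
The set $S=\{i:|y_i|\le9C_0\}$ omits at most $N/81$ sites, and $v_i\ge c$ on $S$. Each row of $J$ has squared norm at most $9$, so $\sum_{i,j\in S}J_{ij}^2\ge N/4$. The second term is therefore at least $cNu_1^2$. The first is nonnegative and at least $c(u_2^2|S|/2-9Nu_1^2)$. Add a small multiple of the latter bound to the former.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:CR}}
$(i)$ For finitely supported $\zeta$ as above, \eqref{eq:RPC} with $N=1$ and $\kappa=s_0=0$ gives
\[
\Phi_\zeta(0,h)=\E\log\sum_{\gamma}\sum_{\epsilon=\pm1}v_\gamma e^{\epsilon(\beta w(\gamma)+h)},
\]
where $w$ has covariance $Q$. The Hessian in $\theta$ is the mean covariance matrix of $(\epsilon w,\epsilon)$ under the corresponding Gibbs measure. Gaussian integration by parts gives $\E\la w^2\ra\le1+2\beta(\E\la w^2\ra)^{1/2}$ for that measure. So the Hessian is locally bounded, uniformly in $\zeta$. By \eqref{eq:parisi}, $F-C|\theta|^2$ is locally an infimum of concave functions, hence concave. As $F$ is also convex, its gradient is locally Lipschitz.

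By convexity, $\nabla\E F_N\to\nabla F$ locally uniformly. Hence the positive semidefinite measures $I_N\,d\theta$ converge vaguely to $I\,d\theta$, and the limit does not charge $\partial K$. Lemma~\ref{lem:prod} and the law of total variance give $I_N\succeq c\,\mathrm{Id}$, and this bound passes to the limit.

$(ii)$ Suppose that $\limsup_N\mathcal R_N(\hat\theta;K,s)\le2$ for all $s$. Under $\bP_K$, $\Delta$ is then tight, and $X$ is bounded in $L^2$ by $(i)$. Let $(\theta,I(\theta),\Delta_\infty,X_\infty)$ be a subsequential limit in law of $(\theta,I(\theta),\Delta,X)$. The limit has this form because the law of $\theta$ is fixed. Monotone convergence gives $\E\,\Delta_\infty^TI\Delta_\infty\le2$. Part $(i)$ and Fatou's lemma give $\E[X_\infty X_\infty^T\mid\theta]\preceq I(\theta)$.

For a smooth compactly supported $\varphi:\R^2\to\R^2$ we have
\[
\dv_\theta\,\E_K[\varphi(\Delta)\mid\theta]=\sqrt N\,\E_K\bigl[X\cdot\varphi(\Delta)-\dv\varphi(\Delta)\mid\theta\bigr].
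\]
The integral of the left side over $K$ is $O(1)$ by the divergence theorem. Hence $\E\,X_\infty\cdot\varphi(\Delta_\infty)=\E\dv\varphi(\Delta_\infty)$. Letting $\varphi$ approach the identity map gives $\E\,X_\infty\cdot\Delta_\infty=2$. Therefore
\[
0\le\E\,(X_\infty-I\Delta_\infty)^TI^{-1}(X_\infty-I\Delta_\infty)\le2-4+\E\,\Delta_\infty^TI\Delta_\infty\le0 .
\]
So $\E\,\Delta_\infty^TI\Delta_\infty=2$ and $X_\infty=I\Delta_\infty$ for every subsequential limit. Both assertions follow.\qed

\medskip
We record two consequences of $(i)$. Since $F$ is even in $h$, the limiting magnetization $\bar m=\partial_hF$ is positive and strictly increasing in $h>0$. Also, differentiability of $F$, Gaussian concentration of $F_N$ and Chernoff's bound give
\begin{equation}\label{eq:LLN}
T(\sigma^1)/N\to\nabla F(\theta)\quad\text{in probability, if }\sigma^1\sim G_{\theta_N}\text{ and }\theta_N\to\theta .
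\end{equation}

\section{Proof of Theorem~\ref{thm:RS}}\label{sec:RS}

We rely on three known results. First, the MPLE $\tilde\theta$ satisfies $\sqrt N(\tilde\theta-\theta)=O_p(1)$ for every $\theta\in\Theta$ \cite{CSW}. Second, Kusuoka and Nakajima \cite{KN} proved that
\begin{equation}\label{eq:KN}
\E\la(R_{12}-q)^2\ra\le C/N
\end{equation}
uniformly on compact subsets of $\RS$. Third, consider Bolthausen's iteration \cite{Bol}, given by $m^{[0]}=0$, $m^{[1]}=\sqrt q\,\one$ and
\[
m^{[n+1]}=\tanh\bigl(\beta Jm^{[n]}+h\one-\beta^2(1-|m^{[n]}|^2/N)\,m^{[n-1]}\bigr).
\]
Chen and Tang \cite[Theorem 3]{CT} showed that if $\E\la(R_{12}-q)^2\ra\to0$ locally uniformly in $\beta$, then
\begin{equation}\label{eq:CT}
\lim_{n\to\infty}\lim_{N\to\infty}N^{-1}\E|m-m^{[n]}|^2=0 .
\end{equation}
By \eqref{eq:KN}, this holds throughout $\RS$.

In the next two subsections $\theta$ and $\theta'$ lie in a fixed rectangle in $\RS$, and $\eta=|\theta-\theta'|+N^{-1/2}$.

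\subsection{Auxiliary Lemmas}
The first lemma collects standard cavity computations \cite[Sections 1.6 and 1.7]{Tal11}. We need them conditionally on the rest of the disorder.

\begin{lem}\label{lem:cav}
We have $\|m_1-\tanh(\beta\la\ell\ra_c+h)\|_2\le CN^{-1/2}$. Moreover, up to errors of $L^1$ norm at most $C/N$,
\begin{equation}\label{eq:cav}
\E_1m_1^2=q+\beta^2a\,\E_1\la R_{12}-q\ra,\qquad\E_1m_1=\bar m-\beta^2b\,\E_1\la R_{12}-q\ra .
\end{equation}
\end{lem}

\begin{proof}
Let $R^c_{12}=N^{-1}\sum_{j\ge2}\sigma_j^1\sigma_j^2$ and $\omega=\la(R_{12}^c-q)^2\ra_c+1/N$. By \eqref{eq:KN}, $\E\omega\le C/N$. Put $\bar\ell=\ell-\la\ell\ra_c$ and $E_\pm=\exp(\pm\beta\bar\ell-\beta^2(1-q)/2)$. Then
\[
m_1=\tanh\Bigl(\beta\la\ell\ra_c+h+\frac12\log\frac{\la E_+\ra_c}{\la E_-\ra_c}\Bigr),
\]
and $\la E_\pm\ra_c\ge e^{-\beta^2/2}$ by Jensen's inequality. Define the bounded quantities
\[
x_l=\frac{\beta^2}2\bigl(\E_1\bar\ell(\sigma^l)^2-1+q\bigr),\qquad x_{12}=\beta^2\,\E_1\bar\ell(\sigma^1)\bar\ell(\sigma^2).
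\]
Up to $O(1/N)$, they are linear combinations of $R^c_{12}-q$ and its partial Gibbs averages. Hence $\la x_1^2+x_{12}^2\ra_c\le C\omega$. Since $\la E_\pm\ra_c-1=\la E_\pm-1\mp\beta\bar\ell\ra_c$, a Gaussian integration gives
\[
\E_1(\la E_\pm\ra_c-1)^2=\bigl\la(e^{x_1}-1)(e^{x_2}-1)(1+x_{12})+e^{x_1+x_2}(e^{x_{12}}-1-x_{12})\bigr\ra_c\le C\omega .
\]
This proves the first claim.

Now replace the field $\ell$ acting on $\sigma_1$ by $\sqrt t\,\ell+\sqrt{(1-t)q}\,z$. Let $\nu_t$ be the resulting Gibbs average, integrated over $z$ and the first row of $J$ only. Put $D_{l,l'}=\sigma_1^l\sigma_1^{l'}(R^c_{ll'}-q)$. For a function $\varphi$ of $n$ replicas, integration by parts gives
\[
\frac d{dt}\nu_t(\varphi)=\beta^2\nu_t\Bigl(\varphi\Bigl[\sum_{l<l'\le n}D_{l,l'}-n\sum_{l\le n}D_{l,n+1}+\frac{n(n+1)}2D_{n+1,n+2}\Bigr]\Bigr).
\]
By Gronwall's inequality, $\nu_t((R^c_{12}-q)^2)\le C\omega$. Consequently $\nu_1(R_{12})=\la R^c_{12}\ra_c+O(\omega)$, and the second derivative of $\nu_t(\varphi)$ is $O(\omega)$ for bounded $\varphi$.

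For $\varphi=\sigma_1^1\sigma_1^2$, the value at $t=0$ is $q$ and the derivative is $\beta^2\E(1-4\mathsf t^2+3\mathsf t^4)\la R^c_{12}-q\ra_c$. For $\varphi=\sigma_1^1$ they are $\bar m$ and $\beta^2\E(\mathsf t^3-\mathsf t)\la R^c_{12}-q\ra_c$. Taylor's formula gives \eqref{eq:cav}.
\end{proof}

Let $U=N^{-1/2}(\la\sigma_i\sigma_j\ra)_{i<j}$, so that $\nabla_g\log Z_N=\beta U$. We will use
\begin{equation}\label{eq:cov}
\E\sum_{i,j}(\la\sigma_i\sigma_j\ra-m_im_j)^2\le N^2\,\E\la(R_{12}-q)^2\ra\le CN .
\end{equation}

\begin{lem}\label{lem:lip}
We have $\|m_1(\theta)-m_1(\theta')\|_2\le C\eta$ and $\|U(\theta)-U(\theta')\|_2\le C\sqrt N\eta$.
\end{lem}

\begin{proof}
Let $d_N$ be the first norm, and let $d_{N-1}$ be its analogue for the two cavity systems. Under $\E_1$, the variables $\la\ell\ra_{c,\theta}$ and $\la\ell\ra_{c,\theta'}$ are jointly Gaussian and centered. Their difference has $L^2$ norm at most $d_{N-1}$. By \eqref{eq:KN}, rescaling both to have conditional variance $q(\theta)$ changes them by at most $C\eta$ in $L^2$.

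If $\xi,\xi'$ are jointly Gaussian and centered with equal variances, then
\[
\E(\varphi(\xi)-\varphi(\xi'))^2\le\E\varphi'(\xi)^2\cdot\E(\xi-\xi')^2 .
\]
This follows from the Hermite expansion and the inequality $1-x^k\le k(1-x)$ on $[-1,1]$. Applying it to $\varphi(x)=\tanh(\beta x+h)$ and using Lemma~\ref{lem:cav}, we obtain $d_N\le\sqrt{\alpha(\theta)}\,d_{N-1}+C\eta$. Iterate this $\lfloor\sqrt N\rfloor$ times. The parameters move by $O(N^{-1/2})$, so $\alpha$ stays bounded away from $1$. The first claim follows, and the second then follows from \eqref{eq:cov}.
\end{proof}

\subsection{The disorder term in the likelihood equation}
Define
\[
f(\theta)=(f_1(\theta),f_2(\theta))=N^{-1/2}\bigl(\la T\ra_\theta-N\nabla F(\theta)\bigr).
\]

\begin{prop}\label{prop:equi}
We have $|\E f(\theta)|\le CN^{-1/2}$ and, if $\eta\le1$, $\|f(\theta)-f(\theta')\|_1\le C\eta^{1/4}$.
\end{prop}

\begin{proof}
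Let $\OU_t$, $0<t\le1$, be the Ornstein--Uhlenbeck semigroup acting on functions of $g$. It is self-adjoint and contracts $L^1$, and the Hermite expansion gives
\[
\|A-\OU_tA\|_2\le t^{1/2}\|\nabla A\|_2,\qquad\|\nabla\OU_tA\|_2\le t^{-1/2}\|A\|_2 .
\]
For functions $A_1,\dots,A_N$ put $\mathcal D[A_i]=N^{-1/2}\sum_i(A_i-\E_iA_i)$. Each $g_{ij}$ lies in two rows, so the Gaussian Poincar\'e inequality gives $\sum_i\|A-\E_iA\|_2^2\le2\|\nabla A\|_2^2$. By duality,
\begin{equation}\label{eq:dual}
\|\OU_t\mathcal D[A_i]\|_2\le(2/t)^{1/2}\max_i\|A_i\|_2,\qquad\|\OU_t(g\cdot V-\dv V)\|_2\le t^{-1/2}\|V\|_2
\end{equation}
for vector fields $V$. The second bound uses that $V\mapsto g\cdot V-\dv V$ is the adjoint of $\nabla$.

Let $\varrho=\sqrt N\la R_{12}-q\ra=N^{-1/2}\sum_i(m_i^2-q)$. We claim that
\begin{equation}\label{eq:rep}
\begin{aligned}
(1-\beta^2a)\varrho&=\mathcal D[m_i^2]+\mathrm{err},\\
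f_2&=\mathcal D[m_i]-\beta^2b\varrho+\mathrm{err},\\
f_1&=N^{-1/2}(g\cdot U-\dv U)-\beta q\varrho+\mathrm{err},
\end{aligned}
\end{equation}
where each error satisfies $\|\OU_t\,\mathrm{err}\|_1\le C(tN)^{-1/2}$. For the first two lines, sum \eqref{eq:cav} over the sites and write
\[
N^{-1}\sum_i\E_i\varrho=\varrho-\mathcal D[\la R_{12}-q\ra].
\]
The last term is an admissible error by \eqref{eq:dual} and \eqref{eq:KN}. The third line follows from $g\cdot U=\la H\ra$, $\dv U=\frac{\beta N}2(1-\la R_{12}^2\ra)$ and \eqref{eq:KN}.

Taking expectations in \eqref{eq:rep} gives $|\E f|\le CN^{-1/2}$. Combining \eqref{eq:rep} with \eqref{eq:dual} and Lemma~\ref{lem:lip} gives
\begin{equation}\label{eq:smooth}
\|\OU_t(f(\theta)-f(\theta'))\|_1\le Ct^{-1/2}\eta .
\end{equation}

It remains to remove $\OU_t$. For $|u|\le1$ let
\[
\bar f_u=\int_0^1u\cdot f(\theta+su/\sqrt N)\,ds=N(F_N-F)(\theta+u/\sqrt N)-N(F_N-F)(\theta).
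\]
By Lemma~\ref{lem:lip}, $\|\nabla_g\bar f_u\|_2\le C$. Take $t=\eta\ge N^{-1/2}$ and apply \eqref{eq:smooth} along the segment. This yields
\[
\|\bar f_u-u\cdot\OU_tf(\theta)\|_1\le Ct^{1/2}+C(tN)^{-1/2}\le C\eta^{1/2}.
\]
Since $F_N$ is convex and $F$ is smooth, $u\cdot f(\theta)\le\bar f_u+C|u|^2$. Choosing $u=\pm\eta^{1/4}e_j$ for $j=1,2$, we find $\|f(\theta)-\OU_tf(\theta)\|_1\le C\eta^{1/4}$. The same holds at $\theta'$, and \eqref{eq:smooth} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RS}}
For fixed $u\in\R^2$, Proposition~\ref{prop:equi} gives
\[
\log\la e^{u\cdot X}\ra=\bar f_u-u\cdot f(\theta)+\tfrac12u^TIu+o(1)=\tfrac12u^TIu+o_p(1).
\]
The log-likelihood ratio equals $u\cdot X-\log\la e^{u\cdot X}\ra$, so $(i)$ follows. By convexity the convergence is locally uniform in $u$. Hence the concave log-likelihood ratio has a maximizer with probability tending to one, and the maximizer is $I^{-1}X+o_p(1)$. This proves $(ii)$ for the MLE.

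To construct $\hat\theta$ we first approximate $D(\theta)=\sqrt N(F_N-\E F_N)(\theta)$, whose gradient is $f-\E f$. We use the Maurey--Pisier rotation \cite{Pis}. Let $\tilde g$ be an independent copy of $g$ and let $\phi$ be uniform on $[0,\pi/2]$. Then
\[
g^\phi=g\sin\phi+\tilde g\cos\phi,\qquad\dot g=g\cos\phi-\tilde g\sin\phi
\]
are independent standard Gaussian vectors. Integrating the derivative of $\log Z_N(g^\phi)$ in $\phi$ gives
\[
D(\theta)=\E\Bigl[\frac{\pi\beta}{2N}\sum_{i<j}\dot g_{ij}\la\sigma_i\sigma_j\ra_{g^\phi}\Bigm|g\Bigr].
\]
The variable inside has second moment at most $\pi^2\beta^2/8$. Let $\hat D(\theta)$ be the average of
\[
\frac{\pi\beta}{2N}\sum_{i<j}\dot g_{ij}\,m_i^{[n]}(g^\phi)\,m_j^{[n]}(g^\phi)
\]
over $k^3$ independent draws of $(\tilde g,\phi)$. By \eqref{eq:cov} and the independence of $\dot g$ and $g^\phi$,
\begin{equation}\label{eq:MC}
\|\hat D(\theta)-D(\theta)\|_2^2\le C\bigl(k^{-3}+N^{-1}+N^{-1}\E|m-m^{[n]}|^2\bigr).
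\end{equation}

The grid $\mathcal G_k=\RS\cap k^{-1}\mathbb Z^2\cap(0,k]^2$ is finite. By \eqref{eq:CT} there are $n(k)$ and $N(k)$ such that $N^{-1}\E|m-m^{[n(k)]}|^2\le k^{-3}$ on $\mathcal G_k$ for $N\ge N(k)$. Take $n=n(k)$, and let $k=k_N\to\infty$ so slowly that $N(k)\le N$ and $k^3n(k)\le\log N$. These choices do not depend on $\theta$.

Let $\theta_*$ be a point of $k^{-1}\mathbb Z^2$ nearest to the MPLE $\tilde\theta$. If $\tilde\theta\in\RS$ and the three points $\theta_*$, $\theta_*+e_1/k$, $\theta_*+e_2/k$ lie in $\mathcal G_k$, define the one-step estimator
\[
\hat\theta=\tilde\theta+I(\tilde\theta)^{-1}\Bigl(\frac{T(\tau)}N-\nabla F(\tilde\theta)-\frac{\hat f}{\sqrt N}\Bigr),\qquad\hat f_j=k\bigl(\hat D(\theta_*+e_j/k)-\hat D(\theta_*)\bigr).
\]
Otherwise set $\hat\theta=\tilde\theta$. The cost is dominated by $O(\log N)$ matrix--vector products and draws of Gaussian matrices. The MPLE is needed only to precision $N^{-1/2}$, and it solves a two-dimensional concave problem once $J\tau$ is known.

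Fix $\theta\in\RS$. With probability tending to one the first case occurs, and $\theta_*$ is one of at most nine deterministic points within distance $1/k$ of $\theta$. For each of these points, Proposition~\ref{prop:equi} and \eqref{eq:MC} show that the corresponding $\hat f$ is within $Ck^{-1/4}$ of $f(\theta)$ in $L^1$. Thus $\hat f=f(\theta)+o_p(1)$. Since $T(\tau)/N=\nabla F(\theta)+N^{-1/2}(X+f(\theta))$, Taylor expansion of $\nabla F$ gives
\[
\sqrt N(\hat\theta-\theta)=I(\tilde\theta)^{-1}\bigl(X+f(\theta)-\hat f\bigr)+o_p(1)=I(\theta)^{-1}X+o_p(1).
\]
This completes the proof.\qed

\section{Proof of Theorem~\ref{thm:chi}}\label{sec:chi}

We will perturb the disorder as follows. For $x,y\in\R^N$ let
\[
V[x,y]_{ij}=\frac{x_iy_j+x_jy_i}{\beta N},\qquad i<j .
\]
Then $|V[x,y]|\le C|x||y|/N$ and $g\cdot V[x,y]=x^TJy/(\beta\sqrt N)$. Replacing $g$ by $g+V[x,y]$ adds to $\beta H(\sigma)$ a constant and the term
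\begin{equation}\label{eq:Y}
Y(\sigma)=\frac{x\cdot\sigma}{\sqrt N}\,\frac{y\cdot\sigma}N .
\end{equation}
In this section $\rho(\sigma)=\sigma\cdot\sigma^1/N$. Gibbs averages involving $\rho$ or $Y$ are taken over $\sigma$, with the other replicas held fixed.

\subsection{Nondegeneracy of the overlap}
Let $\zeta$ be the minimizer in \eqref{eq:parisi}, which is unique \cite{AC}. Write $\Phi=\Phi_\zeta$ and $\zeta_p=\int x^p\,d\zeta$. For a standard Brownian motion $\mathcal B$, let
\[
d\mathcal X_s=\beta^2\zeta([0,s])\,\partial_x\Phi(s,\mathcal X_s)\,ds+\beta\,d\mathcal B_s,\qquad\mathcal X_0=h,\qquad\Gamma(s)=\E\,(\partial_x\Phi(s,\mathcal X_s))^2 .
\]
It is known that $\partial_\beta F=\frac\beta2(1-\zeta_2)$ \cite{Pan08} and that $\Gamma(s)=s$ on the support of $\zeta$ \cite{Che,JT}. Since $\Gamma(0)>0$ for $h>0$, the least point $s_0$ of the support is positive. If $\zeta$ is a point mass, the same identity forces $\zeta=\delta_q$, and the replica symmetric formula holds. So by \cite{Ton},
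\begin{equation}\label{eq:nondirac}
\zeta_2>\zeta_1^2\quad\text{on }\RSB .
\end{equation}

The energy identifies $\zeta_2$. Although the model has no random external field, there is also an observable that identifies $\zeta_1$.

\begin{lem}\label{lem:W}
Let $W(\sigma)=\one^TJ\sigma$. For $\theta\in\Theta$, $W(\sigma^1)/N\to\beta\bar m(1-\zeta_1)$ in probability.
\end{lem}

\begin{proof}
Fix a small real $t\ne0$ and a slice $\Sigma=\{\sigma:\mu(\sigma)=x\}$. For $\sigma,\sigma'\in\Sigma$ with overlap $R$, the covariances $\E H(\sigma)H(\sigma')$, $\E H(\sigma)W(\sigma')$ and $\E W(\sigma)W(\sigma')$ equal $NR^2/2$, $NxR$ and $(N-2)R$, up to additive constants. So on $\Sigma$ the process $\beta H+tW$ has covariance
\[
N(\beta^2R^2/2+\kappa R)+\mathrm{const},\qquad\kappa=2t\beta x+t^2(1-2/N).
\]
For small $t$ we have $\kappa>-\beta^2s_0/2$, and we apply Guerra's interpolation \cite{Gue}.

Approximate $\zeta$ by measures on $[s_0,1]$ to which \eqref{eq:RPC} applies. Compare the processes $\beta H(\sigma)+tW(\sigma)+w_0(\gamma)$ and $\sum_iw_i(\gamma)\sigma_i$, with weights $v_\gamma e^{hM(\sigma)}$ for $\sigma\in\Sigma$. The first covariance minus the second is a constant plus $N\beta^2(R-Q_{\gamma\gamma'})^2/2$. This last term is nonnegative and vanishes on the diagonal. By Gaussian interpolation the first process has the smaller mean free energy. Enlarging $\Sigma$ to the whole cube for the second process and using \eqref{eq:RPC}, we get
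\[
\frac1N\E\log\sum_{\sigma\in\Sigma}e^{\beta H+hM+tW}\le\E\,\Phi\bigl(s_0,h+z\sqrt{\beta^2s_0+\kappa}\bigr)-\frac{\beta^2}2\int_0^1s\,\zeta([0,s])\,ds .
\]
The right side equals $F+\frac\kappa2\E\,\partial_x^2\Phi(s_0,\mathcal X_{s_0})+O(\kappa^2)$.

It\^o's formula gives $\Gamma'(s)=\beta^2\E(\partial_x^2\Phi(s,\mathcal X_s))^2$ and $\frac d{ds}\E\,\partial_x^2\Phi(s,\mathcal X_s)=-\zeta([0,s])\Gamma'(s)$. Since $\partial_x^2\Phi=1-(\partial_x\Phi)^2$ at $s=1$,
\[
\E\,\partial_x^2\Phi(s_0,\mathcal X_{s_0})=1-\Gamma(1)+\int_{s_0}^1\zeta([0,s])\Gamma'(s)\,ds=1-\int\Gamma\,d\zeta=1-\zeta_1 .
\]
Gaussian concentration and a union bound over at most $N+1$ slices now yield
\[
\frac1N\log\bigl\la e^{tW}1_{\{|\mu-\bar m|\le|t|\}}\bigr\ra\le t\beta\bar m(1-\zeta_1)+Ct^2+o_p(1).
\]
The lemma follows from \eqref{eq:LLN} and Chernoff's bound, with small $t$ of both signs.
\end{proof}

The next proof is a finite-volume form of the invariance that Panchenko derived from the Ghirlanda--Guerra identities \cite[Chapter 2]{Pan}.

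\begin{lem}\label{lem:nondeg}
For $\theta\in\RSB$ we have $1/\Var(\rho)=O_p(1)$.
\end{lem}

\begin{proof}
Let $V$ depend on $\sigma^1$ only, and let $Y$ be the corresponding term \eqref{eq:Y}. The ratio of the joint densities at $(g+V,\sigma^1)$ and at $(g,\sigma^1)$ is
\[
L=\exp\bigl(-g\cdot V-|V|^2/2+Y(\sigma^1)\bigr)\big/\la e^Y\ra ,
\]
and $\E L=1$. Fix $t\in\R$. For $V=tV[\sigma^1/\sqrt N,\sigma^1]$ we have $|V|\to0$, $Y=t\rho^2$ and $g\cdot V=2tH(\sigma^1)/(\beta N)\to t(1-\zeta_2)$. For $V=(t/\bar m)V[\sigma^1/\sqrt N,\one]$ we have $|V|\to0$, $Y=t\rho\mu/\bar m$ and, by Lemma~\ref{lem:W}, $g\cdot V\to t(1-\zeta_1)$. By \eqref{eq:LLN}, with $p=2$ and $p=1$ respectively,
\[
L=\bigl\la e^{t(\rho^p-\zeta_p)}\bigr\ra^{-1}+o_p(1).
\]

Let the random measure $\nu$ on $[-1,1]$ be a subsequential limit in law of the Gibbs distribution of $\rho$. By Fatou's lemma,
\[
\E\Bigl(\int e^{t(x^p-\zeta_p)}\,\nu(dx)\Bigr)^{-1}\le1\qquad(t\in\R,\ p=1,2).
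\]
Let $t\to\pm\infty$. On the event that $\nu$ is a point mass $\delta_x$, we find that $x=\zeta_1$ and $x^2=\zeta_2$ almost surely. By \eqref{eq:nondirac} this event is null. So every subsequential limit of $\Var(\rho)$ is almost surely positive.
\end{proof}

\subsection{A nearly frozen magnetization}
Write $g=(g'+g'')/\sqrt2$ with independent standard Gaussian vectors $g'$ and $g''$. Let $J'$ be the matrix built from $g'$, and let $r=J'\one$. For a level $A>0$ define
\[
\psi(x)=\min\{1,(x-A)_+\},\qquad p_A=\E\,\psi(z)>0,\qquad B(\sigma)=\sum_i\psi(r_i)\sigma_i .
\]

\begin{lem}\label{lem:frozen}
For $\theta\in\Theta$, every limit point of $\E\la B\ra/(Np_A)$ lies in $[1-2e^{2\beta^2-\sqrt2\beta\bar mA},\,1]$.
\end{lem}

\begin{proof}
We have $\E\la B\ra/N=\E\,\psi(r_1)(1-2G_\theta(\sigma_1=-1))$ and $\E\,\psi(r_1)\to p_A$. By Jensen's inequality,
\[
G_\theta(\sigma_1=-1)\le\la e^{-\beta\ell}\ra_c/\la e^{\beta\ell}\ra_c\le\la e^{-2\beta\ell}\ra_c .
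\]
Let $\mu_c=(N-1)^{-1}\sum_{j\ge2}\sigma_j$. For fixed $\sigma$, the variable $\ell-r_1\mu_c/\sqrt2$ is a centered Gaussian of variance at most one, independent of $r_1$ and of the cavity system. Applying \eqref{eq:LLN} to the cavity system, we get
\[
\E\,\psi(r_1)G_\theta(\sigma_1=-1)\le e^{2\beta^2}\E\,\psi(r_1)\la e^{-\sqrt2\beta r_1\mu_c}\ra_c\longrightarrow e^{2\beta^2}\E\,\psi(z)e^{-\sqrt2\beta\bar mz}.
\]
The limit is at most $p_Ae^{2\beta^2-\sqrt2\beta\bar mA}$.
\end{proof}

Next we show that, at any temperature, $B$ fluctuates no more than $M$ does. The proof starts from the log-concavity of the disorder given a sample, a property also exploited in \cite{BM}.

\begin{lem}\label{lem:dom}
There is a function $\xi(\sigma^1,\sigma^2)\ge0$, depending on the disorder, with $\E\la e^{c\xi^2}\ra\le C$ and
\[
|B(\sigma^1)-B(\sigma^2)|\le C|M(\sigma^1)-M(\sigma^2)|+\sqrt N\,\xi .
\]
\end{lem}

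\begin{proof}
Given a sample $\sigma$, the density of $(g',g'')$ is proportional to
\[
\exp\bigl(-|g'|^2/2-|g''|^2/2+\beta H(\sigma)-\log Z_N\bigr).
\]
Here $H(\sigma)$ is linear and $\log Z_N$ is convex in the disorder, so this law satisfies Gaussian concentration \cite{Led}. The function $B(\sigma)$ is $\sqrt{2N}$-Lipschitz in the disorder. By symmetry between the sites, its conditional mean is a deterministic function $\Psi(M(\sigma))$. Hence
\[
\E\bigl\la\exp\bigl(c(B-\Psi(M))^2/N\bigr)\bigr\ra\le2 .
\]
Let $B_y$ and $M_y$ be the means of $B$ and $M$ under the product measure $\pi_y$ of Section~\ref{sec:CR}. By Hoeffding's inequality, $(B-B_y)/\sqrt N$ and $(M-M_y)/\sqrt N$ are uniformly subgaussian under $\pi_y$. So for $c_2$ small, the quantity
\[
\Xi_y=\int\exp\bigl(c_2(\Psi(M)-B_y)^2/N\bigr)\,d\pi_y\ge1
\]
satisfies $\E[\Xi_y;(J,y)\text{ good}]\le C$.

We claim that if $(J,y)$ and $(J,y')$ are good, then
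\begin{equation}\label{eq:yy}
|B_y-B_{y'}|\le C|M_y-M_{y'}|+C\sqrt{N\log(\Xi_y+\Xi_{y'})}.
\end{equation}
Since $|B|\le N$, we may assume that $0\le M_{y'}-M_y=d\sqrt N\le c_1N$. By Lemma~\ref{lem:prod}, there is $0\le t\le d/(c_1\sqrt N)\le1$ with $M_{y+t\one}=M_{y'}$. Under both $\pi_{y+t\one}$ and $\pi_{y'}$, the variance of $M$ lies in $[c_1N,N]$. By the local limit theorem for sums of independent Bernoulli variables, both measures give mass at least $c/\sqrt N$ to $\{M=k\}$ whenever $k\equiv N\pmod2$ and $|k-M_{y'}|\le\sqrt N$. Jensen's inequality gives $\pi_y(M=k)\ge e^{-t(k-M_y)}\pi_{y+t\one}(M=k)$. Therefore
\[
\sum_k\min\{\pi_y(M=k),\pi_{y'}(M=k)\}\ge ce^{-Cd^2}.
\]
Each $\Psi(k)$ is at distance at least $|B_y-B_{y'}|/2$ from $B_y$ or from $B_{y'}$. It follows that
\[
\Xi_y+\Xi_{y'}\ge c\exp\bigl(-Cd^2+c_2(B_y-B_{y'})^2/(4N)\bigr),
\]
which proves \eqref{eq:yy}.

Now attach $y$ and $y'$ independently to $\sigma^1$ and $\sigma^2$. Let $\xi$ be the least nonnegative number for which the asserted inequality holds. If both pairs are good, then \eqref{eq:yy} bounds $\xi$ by a sum of five subgaussian variables. The complementary event has probability at most $Ce^{-cN}$, and $\xi\le2\sqrt N$ always. Thus $\E\la e^{c\xi^2}\ra\le C$ for $c$ small enough.
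\end{proof}

\subsection{Consequences of a Gaussian magnetization}

\begin{lem}\label{lem:shift}
Let $V$ be a function of $(g',\sigma^0,\sigma^1)$, and let $Y$ be, up to a constant, the change in $\beta H$ when $g$ is replaced by $g+V$. Assume that $|V|=O_p(1)$ and $\la e^Y\ra\la e^{-Y}\ra=O_p(1)$. If $\bP(g\in E_N)\to0$, then $\bP(g+V\in E_N)\to0$.
\end{lem}

\begin{proof}
Let $L_\pm$ be the ratio of the joint densities at $(g',g''\pm\sqrt2V,\sigma^0,\sigma^1)$ and at $(g',g'',\sigma^0,\sigma^1)$. Since $V$ does not depend on $g''$, translation in $g''$ gives $\E L_-=1$ and $\E[L_+;g+V\in E_N]=\bP(g\in E_N)$. In the product of the two ratios the linear terms cancel:
\[
L_+L_-=e^{-2|V|^2}\bigl(\la e^Y\ra\la e^{-Y}\ra\bigr)^{-2}.
\]
As $L_-=O_p(1)$, we obtain $1/L_+=O_p(1)$. Finally, for every $\eps>0$,
\[
\bP(g+V\in E_N)\le\bP(L_+<\eps)+\eps^{-1}\bP(g\in E_N).\qedhere
\]
\end{proof}

Put $\Lambda_N(\theta,u)=\log\la e^{uX_2}\ra$ and $\lambda_*=\la B\ra/\la M\ra$.

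\begin{prop}\label{prop:key}
Let $\theta\in\RSB$. Suppose that, along a subsequence, $\Lambda_N(\theta,u)\to\chi u^2/2$ in probability for all $u\in\R$, where $\chi$ is a constant. Then $N^{-1}\Cov(M,B-\lambda_*M)\to0$ in probability along that subsequence.
\end{prop}

\begin{proof}
Let $\lambda=B(\sigma^0)/M(\sigma^0)$, with $\lambda=0$ if the denominator vanishes. By \eqref{eq:LLN}, $M(\sigma^0)\ge N\bar m/2$ with probability tending to one. Put
\[
x_i=\psi(r_i)-\lambda,\qquad S(\sigma)=\frac{x\cdot\sigma}{\sqrt N}=\frac{B(\sigma)-\lambda M(\sigma)}{\sqrt N}.
\]
On that event $|\lambda|\le2/\bar m$ and $S(\sigma^0)=0$, so Lemma~\ref{lem:dom} gives
\[
|S(\sigma)|\le C|X_2(\sigma)-X_2(\sigma^0)|+\xi(\sigma,\sigma^0).
\]
Together with the hypothesis, this shows that
\begin{equation}\label{eq:expmom}
\la e^{k(|X_2|+|S|)}\ra=O_p(1)\quad\text{for every }k>0 .
\end{equation}

For $t\in[-1,1]^4$ define
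\[
V_t=t_1V[\sigma^1/\sqrt N,\one]+t_2V[\sigma^1/\sqrt N,\sigma^1]+t_3V[x,\one]+t_4V[x,\sigma^1].
\]
By \eqref{eq:Y}, the corresponding change in the Hamiltonian is $Y^t=\sum_jt_jY_j$, where
\[
Y_1=\rho\mu,\qquad Y_2=\rho^2,\qquad Y_3=S\mu,\qquad Y_4=S\rho .
\]
Let $\phi(t)=\la X_2e^{Y^t}\ra/\la e^{Y^t}\ra$. By \eqref{eq:expmom} and Lemma~\ref{lem:shift}, the hypothesis also holds for the disorder $g+V_t$. That is, for fixed $t$ and $u$,
\[
\log\la e^{uX_2+Y^t}\ra-\log\la e^{Y^t}\ra=u\phi(t)+\chi u^2/2+o_p(1).
\]
Compare $t$ with $t^\circ=(0,0,t_3,t_4)$. Since $|Y^t-Y^{t^\circ}|\le2$, we get $|u|\,|\phi(t)-\phi(t^\circ)|\le4+o_p(1)$. As $u$ is arbitrary,
\[
\phi(t)-\phi(t^\circ)=o_p(1)\quad\text{for every fixed }t .
\]

By \eqref{eq:expmom}, the $C^3$ norm of $\phi$ on $[-1,1]^4$ is $O_p(1)$. Approximating derivatives by finite differences, we conclude that for $i\in\{1,2\}$ and $j\in\{3,4\}$, both
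\[
\partial_i\phi(0)=\la X_2Y_i\ra\quad\text{and}\quad\partial_i\partial_j\phi(0)=\bigl\la X_2(Y_i-\la Y_i\ra)(Y_j-\la Y_j\ra)\bigr\ra
\]
are $o_p(1)$. Hence $\la X_2Y_iY_j\ra=\la Y_i\ra\la X_2Y_j\ra+o_p(1)$. By \eqref{eq:LLN} and \eqref{eq:expmom} we may replace $\mu$ by the constant $\bar m>0$ here. The pairs $(i,j)=(1,3)$, $(1,4)$ and $(2,3)$ then give, up to $o_p(1)$,
\[
\la X_2S\rho\ra=\la\rho\ra\la X_2S\ra,\qquad\la X_2S\rho^2\ra=\la\rho\ra\la X_2S\rho\ra,\qquad\la X_2S\rho^2\ra=\la\rho^2\ra\la X_2S\ra .
\]
These relations imply $\la X_2S\ra\Var(\rho)=o_p(1)$. By Lemma~\ref{lem:nondeg},
\[
N^{-1}\Cov(M,B-\lambda M)=\la X_2S\ra=o_p(1).
\]
Finally, $\lambda_*-\lambda=\sqrt N\la S\ra/\la M\ra=o_p(1)$ and $\chi_N=O_p(1)$, so $\lambda$ may be replaced by $\lambda_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:chi}}
We suppress $\beta$. Suppose that, along a subsequence, $\chi_N\to\chi:=\partial_h^2F$ in $L^1(dh\otimes\bP)$ on $[h_1,h_2]$. We have
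\[
\Lambda_N(h,u)=\int_0^u(u-v)\,\chi_N(h+v/\sqrt N)\,dv .
\]
Translations are continuous in $L^1$, so $\Lambda_N(h,u)\to\chi(h)u^2/2$ in $L^1(dh\otimes\bP)$ on compact subintervals of $(h_1,h_2)$. Pass to a further subsequence along which, for almost every $h$, the convergence holds in probability for all rational $u$. By convexity it then holds for all real $u$. Proposition~\ref{prop:key} shows that, for almost every $h$,
\[
\partial_h\lambda_*=\frac{\Cov(M,B-\lambda_*M)}{\la M\ra}\to0\quad\text{in probability}.
\]

The event $\{\la M\ra_{h_1}\ge N\bar m(h_1)/2\}$ has probability tending to one. On it, monotonicity of $\la M\ra$ in $h$ and Lemma~\ref{lem:dom} give
\[
|\partial_h\lambda_*|\le C\bigl(\chi_N+(\chi_N\la\xi^2\ra)^{1/2}\bigr)\qquad(h_1\le h\le h_2).
\]
The right side is uniformly integrable for $dh\otimes\bP$, because $\chi_N$ is and $\E\la\xi^2\ra\le C$. Integrating in $h$, we obtain $\lambda_*(h_2)-\lambda_*(h_1)=o_p(1)$. Since $|B|\le N$ and $\la M\ra/N\to\bar m$, this gives
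\[
\frac{\E\la B\ra_{h_2}}{N\bar m(h_2)}-\frac{\E\la B\ra_{h_1}}{N\bar m(h_1)}\to0 .
\]
Lemma~\ref{lem:frozen} now yields $\bar m(h_1)/\bar m(h_2)\ge1-2e^{2\beta^2-\sqrt2\beta\bar m(h_1)A}$. This is false for large $A$, because $0<\bar m(h_1)<\bar m(h_2)$.\qed

\section{Proof of Theorem~\ref{thm:RSB}}\label{sec:RSB}

If the theorem fails, there are $N_k\to\infty$ and estimators with $\mathcal R_{N_k}(\hat\theta;K,k)\le2+1/k$. By Theorem~\ref{thm:CR}, \eqref{eq:linear} holds along this subsequence. It persists when $K$ is replaced by a smaller rectangle, so we may assume that $K\subset\RSB$.

Fix $u\in\R$ and put $\theta_u=\theta+ue_2/\sqrt N$. This point lies in $K$ with $\bP_K$-probability tending to one. Displaying the dependence of the score on the parameter, we have
\begin{equation}\label{eq:dLambda}
\partial_u\Lambda_N(\theta,u)=X_2(\theta)-X_2(\theta_u)=\int_0^u\chi_N(\theta_v)\,dv .
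\end{equation}
By Theorem~\ref{thm:CR}$(i)$, $\E_K\Lambda_N(\theta,u)\le Cu^2$. So the likelihood ratio
\[
G_{\theta_u}(\tau)/G_\theta(\tau)=\exp(uX_2-\Lambda_N(\theta,u))
\]
is bounded away from zero in $\bP_K$-probability. Consequently, events that are negligible when $\tau\sim G_{\theta_u}$ are also negligible when $\tau\sim G_\theta$. Applying this to \eqref{eq:linear} at $\theta_u$, we find that under $\bP_K$,
\[
X(\theta)=I(\theta)\Delta+o_p(1),\qquad X(\theta_u)=I(\theta_u)(\Delta-ue_2)+o_p(1).
\]
Here $\Delta$ is tight and $I(\theta_u)-I(\theta)\to0$ in measure. So \eqref{eq:dLambda} gives $\partial_u\Lambda_N(\theta,u)=uI_{22}(\theta)+o_p(1)$.

By monotonicity in $u$ we may integrate, and $\Lambda_N(\theta,u)=u^2I_{22}(\theta)/2+o_p(1)$ for every $u$. Convergence of Laplace transforms implies convergence of variances, so $\chi_N\to I_{22}$ in $\bP_K$-probability. Also $\chi_N\ge0$ and $\E_K\chi_N\to\E_KI_{22}$. By Scheff\'e's lemma, $\E_K|\chi_N-I_{22}|\to0$. By Fubini's theorem, along a further subsequence the $L^1$ convergence holds on almost every section of $K$ with $\beta$ fixed. This contradicts Theorem~\ref{thm:chi}.\qed

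\section{Proof of Theorem~\ref{thm:PL}}\label{sec:PL}

Suppose that $\hat\theta$ is a function of $(\tau,J\tau)$ and is efficient on $K$. By Theorem~\ref{thm:RSB}, $K$ does not meet $\RSB$. After shrinking $K$ we may assume that $K\subset\RS$ and that \eqref{eq:linear} holds. Theorems~\ref{thm:RS}$(i)$ and~\ref{thm:CR}$(i)$ give convergence of both the law and the second moment of $X_2$ under $\bP_K$. Hence $X_2^2$ is uniformly integrable.

Let $\mu_\tau=\mu(\tau)$, $n_\pm=N(1\pm\mu_\tau)/2$ and $\rho(\sigma)=\sigma\cdot\tau/N$. If $|\mu_\tau|\le(1+\bar m)/2$, which has probability tending to one, define
\[
V_{ij}=\frac{\tau_i\tau_j}{\beta N}\times\begin{cases}n_-/(n_+-1),&\tau_i=\tau_j=1,\\ n_+/(n_--1),&\tau_i=\tau_j=-1,\\ -1,&\tau_i\ne\tau_j .\end{cases}
\]
Otherwise set $V=0$. Then $|V|\le C$ and $\sum_{j\ne i}V_{ij}\tau_j=0$ for every $i$. Thus moving $g$ in the direction $V$ does not change $J\tau$. The sums of $\tau_i\sigma_i$ over the two sign classes of $\tau$ are $N(\rho\pm\mu)/2$. So, when $V\ne0$, replacing $g$ by $g+V$ changes $\beta H$ by
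\begin{equation}\label{eq:YPL}
Y=\sqrt N\,\frac{(\mu-\mu_\tau\rho)^2}{2(1-\mu_\tau^2)}+O(N^{-1/2}).
\end{equation}

Let $\mathcal S=g\cdot V-Y(\tau)+\la Y\ra$. Integration by parts in $g$, conditionally on $(\theta,\tau)$, gives $\E_K[\mathcal SA]=\E_K[V\cdot\nabla_gA]$. We use this identity three times.

First, $A=\mathcal S$ gives $\E_K\mathcal S^2=\E_K[|V|^2+\Var(Y)]\le C$, by \eqref{eq:YPL}, \eqref{eq:KN} and the bound $\E_K\chi_N\le C$.

Second, $\E_K[\mathcal SA]=0$ for every bounded measurable function $A$ of $(\theta,\tau,J\tau)$, since such a function is constant along $V$. By \eqref{eq:linear} and uniform integrability, truncations of $(I(\theta)\Delta)_2$ approximate $X_2$ in $L^2$. Hence $\E_K[\mathcal SX_2]\to0$.

Third, $A=X_2$ gives $\E_K[\mathcal SX_2]=-\E_K\Cov(X_2,Y)$. Write this covariance with two replicas and factor the difference of squares coming from \eqref{eq:YPL}. We obtain
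\[
Y(\sigma^1)-Y(\sigma^2)=\kappa\sqrt N\bigl[(\mu-\bar m\rho)(\sigma^1)-(\mu-\bar m\rho)(\sigma^2)\bigr]+o_p(1),\qquad\kappa=\frac{\bar m(1-q)}{1-\bar m^2}>0 .
\]
The error is bounded in $L^2$ and $X_2^2$ is uniformly integrable, so the error does not contribute to the limit. Moreover, $\Cov(M,\mu)=\partial_h\la\mu\ra$, and the average of $\Cov(M,\rho)$ over $\tau$ is $\frac12\partial_h\la R_{12}\ra$. Integrate by parts in $h$, and use that $\E\la\mu\ra\to\bar m$ and $\E\la R_{12}\ra\to q$ uniformly on $K$. The result is
\[
0=\lim_{N\to\infty}\E_K\Cov(X_2,Y)=\frac1{|K|}\int_K\kappa\Bigl(\partial_h\bar m-\frac{\bar m}2\partial_hq\Bigr)d\theta .
\]

The same argument applies to every smaller rectangle, so $\bar me^{-q/2}$ does not depend on $h$ in $K$. For a fixed $\beta$ occurring in $K$, analyticity makes it constant on the whole half-line $\{h:(\beta,h)\in\RS\}$. But $q\ge\bar m^2$ and $\bar m<1$ give $\bar me^{-q/2}<e^{-1/2}$, while $\bar me^{-q/2}\to e^{-1/2}$ as $h\to\infty$. This is a contradiction.\qed

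\begin{thebibliography}{99}
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, Stability of the Sherrington--Kirkpatrick solution of a spin glass model, \emph{J. Phys. A} 11 (1978).
\bibitem{AC} A. Auffinger and W.-K. Chen, The Parisi formula has a unique minimizer, \emph{Comm. Math. Phys.} 335 (2015).
\bibitem{BB} R. Bauerschmidt and T. Bodineau, A very simple proof of the LSI for high temperature spin systems, \emph{J. Funct. Anal.} 276 (2019).
\bibitem{Bes} J. Besag, Statistical analysis of non-lattice data, \emph{The Statistician} 24 (1975).
\bibitem{Bol} E. Bolthausen, An iterative construction of solutions of the TAP equations for the Sherrington--Kirkpatrick model, \emph{Comm. Math. Phys.} 325 (2014).
\bibitem{BM} J. Boursier and J.-C. Mourrat, Free energy of non-convex multi-species Ising spin glasses with external fields, arXiv:2610.18350.
\bibitem{Cha} S. Chatterjee, Estimation in spin glasses: a first step, \emph{Ann. Statist.} 35 (2007).
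\bibitem{CC} S. Chatterjee and N. Crawford, Central limit theorems for the energy density in the Sherrington--Kirkpatrick model, \emph{J. Stat. Phys.} 137 (2009).
\bibitem{Che} W.-K. Chen, Variational representations for the Parisi functional and the two-dimensional Guerra--Talagrand bound, \emph{Ann. Probab.} 45 (2017).
\bibitem{CSW} W.-K. Chen, A. Sen and Q. Wu, Joint parameter estimations for spin glasses, arXiv:2406.10760.
\bibitem{CT} W.-K. Chen and S. Tang, On convergence of the cavity and Bolthausen's TAP iterations to the local magnetization, \emph{Comm. Math. Phys.} 386 (2021); arXiv:2011.00495.
\bibitem{CG} F. Comets and B. Gidas, Asymptotics of maximum likelihood estimators for the Curie--Weiss model, \emph{Ann. Statist.} 19 (1991).
\bibitem{Deb} N. Deb, Pivotal CLTs for pseudolikelihood via conditional centering in dependent random fields, arXiv:2510.04972.
\bibitem{DHMR} H. Du, B. Huang, S. Mohanty and A. Rajaraman, Sampling from the Sherrington--Kirkpatrick model up to criticality, arXiv:2610.17717.
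\bibitem{EKZ} R. Eldan, F. Koehler and O. Zeitouni, A spectral condition for spectral gap: fast mixing in high-temperature Ising models, \emph{Probab. Theory Related Fields} 182 (2022).
\bibitem{GM} P. Ghosal and S. Mukherjee, Joint estimation of parameters in Ising model, \emph{Ann. Statist.} 48 (2020).
\bibitem{GL} R. D. Gill and B. Y. Levit, Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound, \emph{Bernoulli} 1 (1995).
\bibitem{Gue} F. Guerra, Broken replica symmetry bounds in the mean field spin glass model, \emph{Comm. Math. Phys.} 233 (2003).
\bibitem{JT} A. Jagannath and I. Tobasco, Some properties of the phase diagram for mixed $p$-spin glasses, \emph{Probab. Theory Related Fields} 167 (2017).
\bibitem{KN} S. Kusuoka and S. Nakajima, A quantitative replica-symmetric bound for Sherrington--Kirkpatrick model in the entire de Almeida--Thouless region, arXiv:2608.23413.
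\bibitem{LMW} P. Le Doussal, M. M\"uller and K. J. Wiese, Equilibrium avalanches in spin glasses, arXiv:1110.2011.
\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{Lop} P. Lopatto, Replica symmetry up to the de Almeida--Thouless line in the Sherrington--Kirkpatrick model, arXiv:2604.11921.
\bibitem{MBCB} S. Mukherjee, S. Bhowal, A. Chatterjee and B. B. Bhattacharya, Ising models on inhomogeneous random graphs: inference, local asymptotic minimaxity, and limit of experiments, arXiv:2606.07065.
\bibitem{Pan08} D. Panchenko, On differentiability of the Parisi formula, \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem{Pan} D. Panchenko, \emph{The Sherrington--Kirkpatrick Model}, Springer, 2013.
\bibitem{Pis} G. Pisier, Probabilistic methods in the geometry of Banach spaces, in \emph{Probability and Analysis}, Lecture Notes in Math. 1206, Springer, 1986.
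\bibitem{Tal06} M. Talagrand, The Parisi formula, \emph{Ann. of Math.} 163 (2006).
\bibitem{Tal11} M. Talagrand, \emph{Mean Field Models for Spin Glasses, Volume I}, Springer, 2011.
\bibitem{Ton} F. L. Toninelli, About the Almeida--Thouless transition line in the Sherrington--Kirkpatrick mean-field spin glass model, \emph{Europhys. Lett.} 60 (2002).
\bibitem{XM} Y. Xu and S. Mukherjee, Inference in Ising models on dense regular graphs, \emph{Ann. Statist.} 51 (2023).
\bibitem{YBM} A. P. Young, A. J. Bray and M. A. Moore, Lack of self-averaging in spin glasses, \emph{J. Phys. C} 17 (1984).
\end{thebibliography}

\end{document}
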